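# The inverse-square law for the capacity of the energy-harvesting Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter harvests i.i.d. energy with mean $P$ and variance $v$, stores it in a battery of size $B$, and signals over the Gaussian channel. We prove that its capacity is
$$\tfrac12\log(1+P)-\kappa(P,v)B^{-2}+o(B^{-2}),\qquad 0<\kappa<\infty,$$
both with and without receiver knowledge of the arrivals. In each model we characterize $\kappa$ by a Gaussian control problem and evaluate it within a universal factor for all $(P,v)$. We also find its exact asymptotics in high-SNR, low-SNR and bursty regimes.

## 1. Introduction and results

### Model

The channel is $Y_t=X_t+Z_t$ with i.i.d. $Z_t\sim N(0,1)$ and no feedback. The arrivals $E_t\in[0,\bar E]$ are i.i.d., with mean $P>0$ and variance $v\ge0$. The input $X_t$ is a function of the message and $E_1,\dots,E_t$. It must keep the battery level
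$$B_t=\min(B_{t-1}+E_t,B)-X_t^2$$
nonnegative.

Let $C_{\rm Tx}(B)$ be the capacity when only the transmitter sees the arrivals, and $C_{\rm Rx}(B)$ the capacity when the receiver also sees them. Logarithms are natural, and $C_\infty=\frac12\log(1+P)$.

### Previous results

Ozel and Ulukus [2] proved that the capacity is $C_\infty$ when $B=\infty$. For finite $B$ the main results are as follows.

* Shaviv and Özgür [1] determined $C_{\rm Rx}$ within 1.05 bits for Bernoulli full recharges, improving on Dong, Farnia and Özgür [3].
* Shaviv, Nguyen and Özgür [4] gave multi-letter formulas for general i.i.d. arrivals. They determined $C_{\rm Tx}$ within 3.85 bits and $C_{\rm Rx}$ within 2.85 bits.
* For constant arrivals, Jog and Anantharam [5] gave volume bounds and SNR expansions, and proved convergence to $C_\infty$ as $B\to\infty$.
* For discrete channels there are computable bounds [6]. The noiseless binary channel with a unit battery was solved by convex programming in [7].
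* In the simpler power-control model, where spending energy $g$ earns $\frac12\log(1+g)$, Srivastava and Koksal [8] achieved a loss of order $(\log B)^2/B^2$.

The questions posed in [4] are how capacity depends on the battery, which properties of the arrivals matter, and how large the battery should be. The constant-gap formula does not change with $B$ once $B\ge\bar E$, so it answers them only to within several bits. To my knowledge, even the order of $C_\infty-C(B)$ was unknown, including for constant arrivals.

### New results

Put
$$a=4P+2,\qquad b=2P^2,\qquad c=a+b=2(1+P)^2 .$$
For $\tau>0$ and an integer $k\ge1$, a **$(\tau,k)$-strategy** consists of a random element $M$ of a standard Borel space, random variables $x_0,\dots,x_k\in[0,1]$, and random variables $A_1,\dots,A_k$. Each $A_j$ must be $N(0,v\tau)$ and independent of $(M,x_{<j},A_{<j})$.

With $Z$ an independent standard Gaussian vector, set
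$$S_j=x_{j-1}+A_j-x_j,\qquad R=S+\sqrt{a\tau}\,Z,\qquad V=S+\sqrt{4P\tau}\,Z,\qquad \gamma=N(0,c\tau I_k).$$
One should think of $A_j,S_j,R_j$ as the centered energies harvested, sent and received during $\tau B^2$ slots, in units of $B$.

Write $D(R\|\gamma\mid A)=\mathbb E\,D(P_{R|A}\|\gamma)$, and define
$$J_{\rm Tx}=D(R\|\gamma)+I(S;V\mid M),\qquad J_{\rm Rx}=D(R\|\gamma\mid A).$$
For $*\in\{{\rm Tx},{\rm Rx}\}$ let
$$\Lambda_*(\tau,k)=\inf_{\text{strategies}}\frac{J_*}{k\tau},\qquad \kappa_*(P,v)=\sup_{\tau,k}\Lambda_*(\tau,k).$$

**Theorem 1.** In both models $0<\kappa_*<\infty$, and
$$C_*(B)=\tfrac12\log(1+P)-\frac{\kappa_*(P,v)}{B^2}+o(B^{-2})\qquad(B\to\infty).$$

Thus the smallest battery that comes within $\epsilon$ of $C_\infty$ has size $(1+o(1))\sqrt{\kappa_*/\epsilon}$. To leading order, it depends on the arrivals only through their mean and variance.

Define
$$\kappa_1=\frac{\pi^2v^2}{4(1+P)^2},\qquad \kappa_2=\frac{b^3}{c^2}=\frac{2P^6}{(1+P)^4},\qquad \kappa_3=2\pi^2\big(\sqrt{4P+v}-2\sqrt P\big)^2 .$$
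These measure three costs: varying the power, constraining the codeword's own energy fluctuations, and the receiver's ignorance of the power.

**Theorem 2.** There is an absolute constant $K_0$ such that, for all $P>0$ and $v\ge0$,
$$\max(\kappa_1,\kappa_2/27)\le\kappa_{\rm Rx}\le\big(\kappa_1^{1/3}+(16\kappa_2)^{1/3}\big)^3,$$
$$\max(\kappa_1,\kappa_2/27,\kappa_3)\le\kappa_{\rm Tx}\le K_0(\kappa_1+\kappa_2+\kappa_3).$$

**Theorem 3.**

(a) As $P\to\infty$, uniformly in $v$, $\ \kappa_{\rm Rx}\sim\pi^2(v+2P^2)^2/(4P^2)$. If also $v/P^2\to0$, then $\kappa_{\rm Tx}\sim\kappa_{\rm Rx}\sim\pi^2P^2$.

(b) As $v/(1+P)^2\to\infty$, $\ \kappa_{\rm Tx}\sim\kappa_{\rm Rx}\sim\pi^2v^2/(4(1+P)^2)$.

(c) As $P\to0$ with $v/P^2>0$ fixed, $\ \kappa_{\rm Rx}\sim\pi^2v^2/4$ and $\kappa_{\rm Tx}\sim\pi^2v^2/(8P)$.

By (c), at low SNR an uninformed receiver makes the required battery larger by the unbounded factor $(2P)^{-1/2}$. The theorems also show that the power-control model can miss the leading loss entirely: for constant arrivals it predicts no loss once $B\ge P$.

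These results do not give the exact capacity at fixed $B$. The limit $B\to\infty$ is taken first, with the arrival law fixed. I do not have a closed form for $\kappa_*$ at general $(P,v)$.

Inverse-square tradeoffs are familiar in buffer control [13]. The eigenvalue $\pi^2$ also appears in DC-free coding [14] and in Bickel's minimization of Fisher information [15]. We use these ideas in Sections 5 and 6.

## 2. Tools

Write $|\cdot|$ for the Euclidean norm and $\|X\|^2=\mathbb E|X|^2$. Let $\mathcal I(X\mid G)=I(X;X+Z\mid G)$, where $Z$ is standard Gaussian and independent of $(X,G)$. Below, $g$ is any $G$-measurable vector.

**(F1)** By the I-MMSE formula [10],
$$\operatorname{mmse}(X\mid X+Z,G)\le2\mathcal I(X\mid G)\le\|X-g\|^2.$$

**(F2)** $\ |\mathcal I(X\mid G)-\mathcal I(X'\mid G)|\le\|X-X'\|\max(\|X-g\|,\|X'-g\|)$.

Indeed, along $X_s=X+s(X'-X)$, differentiation of the output entropy gives
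$$\tfrac{d}{ds}\mathcal I(X_s\mid G)=\mathbb E\big\langle X'-X,\ X_s-\mathbb E[X_s\mid X_s+Z,G]\big\rangle .$$
Now apply Cauchy–Schwarz.

**(F3)** If $\Psi$ is 1-Lipschitz, then $\mathcal I(\Psi(X)\mid G)\le\mathcal I(X\mid G)$. This is the entropic Kneser–Poulsen theorem of Aishwarya and Li [9].

**(F4)** Let $m$ be Gaussian or Lebesgue measure, and let $F(\mu\|m)=\int|\nabla\log\frac{d\mu}{dm}|^2d\mu$. The HWI inequality [11] states that
$$D(\mu\|m)\le D(\nu\|m)+W_2(\mu,\nu)\sqrt{F(\mu\|m)}.$$

**(F5)** Let $Q_s=N(0,(P+s)I)$ and $Q=Q_1$. Then
$$F(X+Z\|Q)\le4D(X+Z/\sqrt2\,\|\,Q_{1/2}).$$

To see this, let $Y_s$ be $X$ plus Brownian motion at time $s$. De Bruijn's identity gives $\frac d{ds}D(Y_s\|Q_s)=-\frac12F(Y_s\|Q_s)$. The relative scores satisfy $r_t=\frac{P+s}{P+t}\mathbb E[r_s\mid Y_t]$ for $s<t$, so $F$ is nonincreasing. Integrate over $[\frac12,1]$.

Finally, let $Y=X+Z\in\mathbb R^n$, with $Z$ independent of $(X,\Theta,E)$. Expanding the output entropy gives
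$$\begin{aligned}
nC_\infty-I(\Theta;Y)&=D(Y\|Q)+\mathcal I(X\mid\Theta)+\lambda(nP-\|X\|^2),\\
nC_\infty-\mathcal I(X\mid E)&=D(Y\|Q\mid E)+\lambda(nP-\|X\|^2),
\end{aligned}\tag{1}$$
where $\lambda=1/(2(1+P))$.

## 3. The converse

We show that $\liminf B^2(C_\infty-C_*(B))\ge\kappa_*$. Fix $\tau,k$, and suppose that $B^2(C_\infty-C_*(B))<\kappa$ along a sequence $B\to\infty$. It suffices to show $\Lambda_*(\tau,k)\le\kappa$.

**Choosing a frame.** Divide time into blocks of $L=\lfloor\tau B^2\rfloor$ slots and frames of $k$ blocks. For each $B$, take a long code with message $\Theta$, small error probability and rate close to capacity. Fano's inequality bounds the relevant line of (1) by $n\kappa'/B^2$, for some $\kappa'<\kappa$ independent of $n$.

The terms of (1) split over frames:

* Divergence from the product measure $Q$ is superadditive.
* By the chain rule, $\mathcal I(X\mid\Theta)$ is the sum over frames $f$ of $\mathcal I(X_f\mid\Theta,Y_{<f})$.
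* The quantity $nP-\|X\|^2$ is at least the expected total overflow minus $B$.

Hence, for $n$ large, there is a frame whose input $X$, output $Y$ and overflow $O$ satisfy
$$D(Y\|Q)+\mathcal I(X\mid M)+\lambda\mathbb EO\le\kappa k\tau\qquad({\rm Tx}),\tag{2}$$
or
$$D(Y\|Q\mid E)+\lambda\mathbb EO\le\kappa k\tau\qquad({\rm Rx}).\tag{3}$$
Here $M$ consists of $\Theta$ and all outputs before the frame.

**Extracting a strategy.** Let $Bx_j$ be the battery level after $j$ blocks of this frame. Let $B\hat A_j$ be the sum of $E_t-P$ over block $j$. By the central limit theorem and quantile coupling, there is $A_j\sim N(0,v\tau)$ with $\|A_j-\hat A_j\|\to0$. It is a function of $\hat A_j$ and an independent uniform variable. Causality makes $(M,x,A)$ a strategy.

Since $|S_j-A_j|\le1$, the variables $S_j^2$ are uniformly integrable. Write $X_j,Y_j,Z_j$ for the blocks. Conservation of energy and $\mathbb EO=O(1)$ give
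$$(|X_j|^2-LP)/B-S_j\to0\quad\text{in probability}.\tag{4}$$

Pass to a subsequence along which $(x,A)$ converges in law. Independence is preserved, so the limit is a strategy with trivial $M$. Denote its variables by $S^\infty,R^\infty$.

Put
$$\hat R_j=\frac{|Y_j|^2-L(1+P)}B=\frac{|X_j|^2-LP}B+\frac{2\langle X_j,Z_j\rangle+|Z_j|^2-L}B .$$
Given $(X,x,A)$, the last terms are independent over $j$, with laws depending only on $|X_j|$. Since $|X_j|^2/L\to P$, these laws tend to $N(0,a\tau)$. Thus $(A,\hat R)\Rightarrow(A,R^\infty)$. Under $Q$, the law of $\hat R$ tends to $\gamma$.

**The Rx model.** Apply data processing and joint weak lower semicontinuity of divergence to (3). This gives $D(R^\infty\|\gamma\mid A)\le\kappa k\tau$, as required.

**The Tx model.** The same argument gives $D(R^\infty\|\gamma)\le\liminf D(Y\|Q)$. Since $S\to S^\infty$ in $W_2$, (F2) gives $D(R\|\gamma)\to D(R^\infty\|\gamma)$.

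Let $\Psi_j(X)$ be $|X_j|-\sqrt{LP}$ clipped to $[-r,r]$. The map $\Psi$ is 1-Lipschitz. By (4) and uniform integrability,
$$\lim_{r\to\infty}\limsup_{B\to\infty}\big\|\Psi(X)-S/\sqrt{4P\tau}\big\|=0 .$$
So (F2) and (F3) give $I(S;V\mid M)\le\mathcal I(X\mid M)+o(1)$. Together with (2), this yields $J_{\rm Tx}\le\kappa k\tau+o(1)$. ∎

## 4. Achievability

We use a strategy to choose the radii of spherical blocks. A small reserve absorbs the rare large fluctuations within a block.

### Two lemmas

**Lemma 4 (spheres).** Let $L=\lfloor\tau\beta^2\rfloor$, and let $S\in\mathbb R^k$ be bounded. Let $X$ have blocks $\sqrt{P+\beta S_j/L}\,U_j$. Here the $U_j$ are uniform on the sphere of radius $\sqrt L$ in $\mathbb R^L$, independent of each other and of $S$.

Then $dP_{X+Z}/dQ$ depends only on the block norms. For large $\beta$ it is bounded in terms of $P,\tau,k$ and the bound on $S$. As $\beta\to\infty$,
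$$D(X+Z\|Q)\to D(S+\sqrt{a\tau}Z\,\|\,\gamma).$$
For $k=1$, $S=0$ and large $\beta$, the ratio $dP_{X+Z/\sqrt2}/dQ_{1/2}$ is at most $2+2P$.

Bounded ratios of this kind are standard in finite-blocklength analysis [16].

*Proof.* Let $X^*\sim N(0,PI_L)$ and $S^*=(|X^*|^2-LP)/\beta$. Given $S^*=s$, the vector $X^*$ is uniform on the required sphere. By Bayes' rule, the density ratio for one block is $p(s\mid y)/p(s)$, the posterior density of $S^*$ divided by its prior density.

Put $\rho=P/(1+P)$. Given $X^*+Z=y$,
$$|X^*|^2\overset d=\rho\chi^2_{L-1}+(\rho|y|+\sqrt\rho\,\zeta)^2,$$
with $\zeta$ an independent standard Gaussian. The local limit theorem for $\chi^2$ now gives three facts:

* $p(s\mid y)$ is bounded uniformly in $s$ and $y$.
* If $|y|^2=L(1+P)+\beta r$, then $p(\cdot\mid y)$ tends to the $N(br/c,\ ab\tau/c)$ density.
* $p(\cdot)$ tends uniformly to the $N(0,b\tau)$ density.

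So the ratio is bounded for bounded $s$. It tends to the ratio of the $N(s,a\tau)$ and $N(0,c\tau)$ densities at $r$. Multiply over blocks and average over $S$. The law of $r$ under $Q$ converges in total variation, so dominated convergence proves the limit.

With noise variance $\frac12$, the posterior variance per coordinate is $P/(1+2P)$. The same argument then bounds $p(0\mid y)/p(0)$ by $1+2P+o(1)$. ∎

**Lemma 5 (reserve).** Fix $\varepsilon>0$. Let $\xi_1,\dots,\xi_n$ be martingale differences with $|\xi_t|\le\bar E$ and $n\le\beta^4$. Put $q=n^{-1}\sum\mathbb E\xi_t^2$. For large $\beta$ there is a predictable sequence $u_t$ with
$$|u_t|\le K\beta^{-9/10},\qquad\sum_t\mathbb Eu_t^2\le Kn\beta^{-2}(\sqrt q+o(1)),$$
$$\Pr\Big(\max_t\Big|\sum_{s\le t}(\xi_s-u_s)\Big|>\varepsilon\beta\Big)\le K\beta^{-6}.$$
Here $K$ depends only on $\varepsilon$ and $\bar E$.

*Proof.* Put $h=\varepsilon\beta$, $y_t=h^{-1}\sum_{s\le t}(\xi_s-u_s)$ and $d_t=1-y_t^2$. Let $\vartheta$ be the first time that $d_t<h^{-1/10}$. Set $u_{t+1}=\Gamma y_t/(hd_t)$ for $t<\vartheta$, and $u_{t+1}=0$ afterwards.

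For $t<\vartheta$, the next step of $y$ has size $O(1/h)=o(d_t)$. Taylor's formula gives
$$\mathbb E_t\big[d_{t+1}^{-100}\big]-d_t^{-100}\le h^{-2}d_t^{-102}(K'-200\Gamma y_t^2),$$
where $K'$ depends only on $\bar E$. Take $\Gamma=(K'+1)/50$. Considering $|y_t|\ge\frac12$ and $|y_t|<\frac12$ separately, the right side is at most $h^{-2}(K-d_t^{-100})$.

By induction, $\mathbb E[d_t^{-100};\vartheta\ge t]\le K$. Hence $\Pr(\vartheta\le n)\le Knh^{-10}$, which proves the probability bound.

Expanding $\mathbb Ey_{\vartheta\wedge n}^2\ge0$ gives
$$n^{-1}\sum_{t<n}\mathbb E[y_t^2/d_t;\ \vartheta>t]\le K(q+o(1)).$$
Since $y^2/d^2\le(y^2/d)^{1/2}d^{-3/2}$, Cauchy–Schwarz gives the bound on $\sum\mathbb Eu_t^2$. ∎

### The scheme

Fix $\varepsilon\in(0,\frac12)$, a small $\tau$, and
$$k=\lceil\tau^{-6}\rceil,\qquad\delta=\tau^{12}.$$
Fix a $(\tau,k)$-strategy of cost $J_*$. Put $\beta=B/(1+17\varepsilon)$ and $L=\lfloor\tau\beta^2\rfloor$.

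We use blocks $0,1,\dots,N$ of length $L$. Here $N$ is a multiple of $k$ and $n=(N+1)L\sim\beta^{13/4}$, so that $\beta=o(N)$. Constants $K$ depend only on $\varepsilon$ and the arrival law. The symbols $o$ and $O$ refer to $\beta\to\infty$.

**Directions.** Draw the blocks of $U\in\mathbb R^n$ independently and uniformly from the sphere of radius $\sqrt L$, conditioned on
$$\Big|\sum_{t\in I}(U_t^2-1)\Big|\le\varepsilon\beta/P\quad\text{for every cyclic interval }I\text{ of the block}.$$
Without conditioning, the partial sums divided by $\beta$ converge to a Brownian bridge of duration $\tau$ and variance parameter 2. So the condition has probability at least $1-\delta$ for small $\tau$ and large $\beta$. Cyclic symmetry gives $\mathbb EU_t^2=1$.

**Arrivals.** Couple the centered arrival sum of block $i-1$, divided by $\beta$, to $A_i\sim N(0,v\tau)$ as in Section 3.

Also stop the centered partial sums of that block when they first exceed $\varepsilon\beta$ in absolute value. Call the resulting sum $\beta A_i'$, so that $|A_i'|\le2\varepsilon$. By Hoeffding's maximal inequality, stopping occurs with probability at most $\delta$.

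In each block, let $\xi_t=E_t-P$ after the stopping time and $\xi_t=0$ otherwise. Apply Lemma 5, with $q\le v\delta$, to obtain $u_t$.

**Radii.** Run independent copies of the strategy on successive groups of $k$ variables $A_i$. Each copy draws its own $(M,x_0)$. It then draws each state from its conditional law given the past and the current $A_i$. The independence condition in the definition ensures that this reproduces the strategy's law.

Number the resulting states and outputs consecutively as $x_i,S_i$, for $1\le i\le N$. With the convention $x_0=\frac12$, put
$$S_0'=0,\qquad S_i'=x_{i-1}+A_i'-x_i .$$
Then $|S'_i|\le 2$. Also $S_i'-S_i=A_i'-A_i$, except for an extra term of size at most 1 at the start of each copy.

In block $i$ the intended input is
$$X_t=\sqrt{P+\beta S_i'/L+u_t}\ U_t.\tag{5}$$
Let $\Theta$ collect $U$ and all auxiliary randomness. It is independent of the arrivals, and $X$ is a causal function of $\Theta$ and the arrivals.

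### Feasibility

We first bound $\sum u_t(U_t^2-1)$. An unconditioned direction can be written as $\sqrt L\,G/|G|$ with $G$ standard Gaussian. For fixed weights $w$ with average $\bar w$,
$$\sum w_t(U_t^2-1)=\mathbb E\Big[\sum(w_t-\bar w)(G_t^2-1)\,\Big|\,U\Big].$$
Its $L^p$ norm is therefore at most $K_p|w|$. Conditioning costs at most a factor 2, and the mean remains zero.

The blocks of $U$ are independent of each other and of $u$. By the Marcinkiewicz–Zygmund inequality, every partial sum of $u_t(U_t^2-1)$ has $L^p$ norm $O(\sqrt n\,\beta^{-9/10})=O(\beta^{3/4})$. Taking $p$ large, all these sums are at most $\varepsilon\beta$ in absolute value with probability $1-O(\beta^{-6})$.

Consider a time $t$ that is a fraction $\theta$ through block $i$. The quantity $\beta^{-1}\sum_{s\le t}(E_s-X_s^2)$ is the sum of:

* $(1-\theta)(x_{i-1}+A_i')+\theta x_i-\frac12$, of size at most $\frac12+2\varepsilon$;
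* the current stopped arrival sum, of size at most $2\varepsilon$;
* the energy fluctuation of the current direction, of size at most $2\varepsilon$;
* the reserve sum and the sum just estimated, each of size at most $\varepsilon$ outside the exceptional events.

Thus, with probability $1-O(\beta^{-6})$,
$$\Big|\sum_{s\le t}(E_s-X_s^2)\Big|\le(\tfrac12+8\varepsilon)\beta\quad\text{for all }t\le n.\tag{6}$$
In particular, $\|X\|^2\ge nP-O(\beta)$.

Suppose the battery starts full. Since $(1+16\varepsilon)\beta+\bar E\le B$, induction shows that, while (6) holds,
$$B_t\ge(\tfrac12+8\varepsilon)\beta+\sum_{s\le t}(E_s-X_s^2)\ge0.$$

A *round* begins with $\lceil2B/P\rceil$ silent slots. If their arrivals total less than $B$, an exponentially unlikely event, the transmitter stays silent. Otherwise it sends (5) until (6) would be violated, and is silent afterwards.

This input $\tilde X$ is always feasible. It depends only on $\Theta$ and the arrivals of the round, so rounds form a memoryless channel with input $\Theta$. Random coding achieves $\mathcal I(\tilde X)-\mathcal I(\tilde X\mid\Theta)$ per round in the Tx model, and $\mathcal I(\tilde X\mid E)$ in the Rx model.

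Always $|X|^2\le2Pn$, so $\|X-\tilde X\|^2=O(n\beta^{-6})$. By (F2), replacing $\tilde X$ with $X$ changes these informations by $O(n\beta^{-3})=o(N)$.

### The rate

Let $\mathbf M$ collect the copies of $M$. Let $\mathcal A$ collect the arrivals and the uniform variables used in the coupling. Define
$$\mathcal L(X)=\begin{cases}D(X+Z\|Q)+\mathcal I(X\mid U,\mathbf M)&({\rm Tx}),\\ D(X+Z\|Q\mid\mathcal A)&({\rm Rx}).\end{cases}$$
Conditioning reduces entropy, and the silent slots cost $O(\beta)$. So by (1), the loss per round relative to $C_\infty$ is at most $\mathcal L(X)+o(N)$.

We compare $X$ with an input covered by Lemma 4. By (F2), we can clip the strategy's $S$ to a bounded $S^\circ$ such that $\|S-S^\circ\|^2\le\delta$ and the expression $J_*$ increases by at most $\delta$. Put $S_0^\circ=0$ and
$$X_t^\circ=\sqrt{P+\beta S_i^\circ/L}\ U_t .$$

Conditioning the directions multiplies the output density by at most $(1-\delta)^{-N-1}$. It does not change the law of the output block norms. Since the ratio in Lemma 4 depends only on these norms, conditioning adds at most $2\delta(N+1)$ to the divergence.

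Now apply Lemma 4 to each copy. In the Rx model, apply it conditionally on $\mathcal A$ and use dominated convergence.

Given $U$, a sufficient statistic for block $i$ is $\sqrt{LP+\beta S_i^\circ}$ plus standard Gaussian noise. Moreover, $\sqrt{LP+\beta S_i^\circ}-\sqrt{LP}\to S_i^\circ/\sqrt{4P\tau}$ uniformly. By (F2), the information term therefore converges as well. In both models,
$$\mathcal L(X^\circ)\le N\big(J_*/k+K\delta+o(1)\big).\tag{7}$$

Next, $\|A_i'-A_i\|^2\le2v\tau\delta+o(1)$. The directions are independent of the powers, and $\mathbb EU_t^2=1$. Hence, for large $\beta$,
$$\|X-X^\circ\|^2\le K\Big(\tau^{-1}\sum_i\|S_i'-S_i^\circ\|^2+\sum_t\mathbb Eu_t^2\Big)\le\frac{KN}\tau\Big(\sqrt\delta+\frac1k\Big)\le KN\tau^5 .$$
Similarly, $\|X-\sqrt PU\|^2$ and $\|X^\circ-\sqrt PU\|^2$ are at most $KN/\tau$.

Joint convexity of divergence and the last assertion of Lemma 4 give
$$D(X+Z/\sqrt2\,\|\,Q_{1/2})\le\|X-\sqrt PU\|^2+KN\le KN/\tau .$$
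The same bound holds for the divergence conditional on $\mathcal A$, because $U$ is independent of $\mathcal A$.

Apply (F4) and (F5) to the divergence term, and (F2) with $g=\sqrt PU$ to the information term. We obtain
$$\mathcal L(X)\le\mathcal L(X^\circ)+K\sqrt{N\tau^5}\sqrt{N/\tau}=\mathcal L(X^\circ)+KN\tau^2 .$$

Combine this with (7), divide by $n\sim N\tau\beta^2$, and optimize over the strategy:
$$\limsup_{B\to\infty}B^2(C_\infty-C_*(B))\le(1+17\varepsilon)^2\big(\Lambda_*(\tau,\lceil\tau^{-6}\rceil)+K\tau\big).$$
Let $\tau\to0$ and then $\varepsilon\to0$. Together with Section 3, this proves
$$\lim_{B\to\infty}B^2(C_\infty-C_*(B))=\kappa_*=\lim_{\tau\to0}\Lambda_*(\tau,\lceil\tau^{-6}\rceil).\tag{8}$$

## 5. Upper bounds on $\kappa$

Write $p\oplus q=(p^{1/3}+q^{1/3})^3$ and $\kappa_2'=\min\{16\kappa_2,\ \pi^2b^2/(2c)\}$.

**Proposition 6.** For each $\eta>0$ there is a constant $K_\eta$, independent of $P$ and $v$, such that
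$$\kappa_{\rm Rx}\le\frac{\pi^2(v+b)^2}{2c},\qquad\kappa_{\rm Rx}\le\kappa_1\oplus\kappa_2',\tag{9}$$
$$\kappa_{\rm Tx}\le\Big(\kappa_1+\frac{\pi^2v^2}{8P}\Big)\oplus\kappa_2',\qquad\kappa_{\rm Tx}\le\big((1+\eta)\kappa_1+K_\eta v\big)\oplus\kappa_2'.\tag{10}$$

We construct continuous-time strategies and sample them at multiples of $\tau$. By (8) and data processing, it suffices to bound their cost per unit time on $[0,T]$ as $T\to\infty$.

We use a standard consequence of Girsanov's theorem [17]. Adding an adapted drift $u$ to Brownian motion of variance $c$ produces divergence at most $\int_0^T\mathbb Eu_t^2\,dt/(2c)$.

**Lemma 7.** Let $W$ be standard Brownian motion and let $\eta>0$.

(i) There is a stationary diffusion $y_t=y_0+W_t-\int_0^tu_s\,ds$ in $[0,1]$ with $\mathbb Eu_t^2\le\pi^2+\eta$.

(ii) There is an adapted control $\hat u$ with the same confinement and mean-square bound, not necessarily stationary, whose path has entropy $H(\hat u_{[0,T]})\le K_\eta(T+1)$.

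For variance $\sigma^2$ and an interval of width $h$, Brownian scaling multiplies the mean square by $\sigma^4/h^2$ and the entropy rate by $\sigma^2/h^2$.

*Proof.* (i) Approximate $\sqrt2\sin\pi y$ in $H_0^1$ by a nonnegative smooth function of compact support. Add a small multiple of $(y(1-y))^6$ and normalize. This gives $\psi>0$ on $(0,1)$ with $\int\psi^2=1$ and $\int\psi'^2\le\pi^2+\eta$.

Take $u=-(\psi'/\psi)(y)$. At small distance $d$ from an endpoint, the inward drift is asymptotic to $6/d$, so the endpoints are never reached. The invariant density is $\psi^2$, and $\mathbb Eu^2=\int\psi'^2$.

(ii) By Itô's formula, the drift and diffusion coefficients of $u$ are $O(d^{-3})$. They have finite fourth moments because $\psi^2=O(d^{12})$. Thus
$$\mathbb E|u_t-u_s|^4\le K|t-s|^2\qquad(|t-s|\le1).$$

We use a causal form of Kolmogorov chaining. Let $\epsilon_j=\epsilon2^{-j/8}$.

* At an integer $t$, let $q_t$ be $u_t$ rounded toward zero to a multiple of $\epsilon$.
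* At an odd multiple $t$ of $2^{-j}$, $j\ge1$, let $q_t$ be $u_t-u_{t-2^{-j}}$ rounded toward zero to a multiple of $\epsilon_j$.

The integer $q_t/\epsilon_j$ has mean absolute value at most its fourth moment, which is at most $K_\epsilon2^{-3j/2}$. Its entropy is therefore at most $K_\epsilon(1+j)2^{-3j/2}$. There are at most $2^j$ points of level $j$ per unit time. Hence only finitely many $q_t$ are nonzero in a bounded interval, and their total entropy per unit time is finite.

Let $\tilde u_t$ be the sum of $q_s$ over the distinct points $s=2^{-j}\lfloor2^jt\rfloor$, $j\ge0$. This process is adapted, and continuity of $u$ gives $|\tilde u_t-u_t|\le\sum_j\epsilon_j\le13\epsilon$.

To keep the errors from accumulating, let $e_m$ be $\int_0^m(u-\tilde u)$ rounded to a multiple of $\epsilon$, with $e_{-1}=0$. On $[m,m+1)$ put $\hat u=\tilde u+e_m-e_{m-1}$. Each correction takes boundedly many values. Both $\hat u-u$ and its running integral are $O(\epsilon)$.

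So $\hat u$ confines the state to an interval of width $1+O(\epsilon)$. Rescale to width 1, having used $\eta/2$ in (i) and a small $\epsilon$. ∎

*Proof of Proposition 6.* Let $A$ be Brownian motion of variance $v$.

**One buffer.** Apply Lemma 7(i) to $A-\sqrt b\,W$, with $W$ independent of $A$. Given $A$, the cumulative output is Brownian motion of variance $a+b=c$ plus a drift. The drift has mean square at most $(\pi^2+\eta)(v+b)^2$. This proves the first bound in (9).

**Shaping.** We construct a process $\Sigma$ of constant mean in an interval of width $h$. We require that $\Sigma-\Sigma_0+\sqrt a\,W$ have divergence rate at most $\kappa_2'/h^2$ from $\sqrt c\,W$, up to an arbitrarily small error.

Lemma 7(i) with variance $b$ gives the rate $\pi^2b^2/(2ch^2)$. This is below $16\kappa_2/h^2$ when $b/c\ge\frac12$.

Suppose instead that $\varrho^2=b/c<\frac12$. Let $\omega$ be a standard Brownian bridge on $[0,1]$. Then $(\omega+W)/\sqrt2$ is a standard bridge plus $t$ times an independent $N(0,\frac12)$ variable. Its density with respect to Wiener measure is therefore at most $\sqrt2$.

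Condition on $\sup|\omega|\le1$, which has probability at least $1-2e^{-2}>1/\sqrt2$. The new density $\phi$ is even and at most 2. Thus $\|\phi-1\|_2^2\le1$, and $\phi-1$ has no Wiener chaos components of order 0 or 1.

The density of $\varrho\omega+\sqrt{1-\varrho^2}\,W$ is obtained from $\phi$ by multiplying its $m$th chaos component by $(\sqrt2\varrho)^m$. Its $\chi^2$ divergence, and hence its relative entropy, is at most $4\varrho^4$.

Concatenate independent copies of $h\omega/2$, each run over time $h^2/(4b)$. By scaling, the divergence rate is at most $4\varrho^4\cdot4b/h^2=16\kappa_2/h^2$.

**Two buffers.** Use width $h$ to confine $A$ with the control $\hat u$ of Lemma 7(ii). Use width $1-h$ for an independent shaping process $\Sigma$, and take $M=\Sigma$. Then $S_j$ is the $j$th increment of $\Sigma$ plus
$$\Delta_j=\int_{(j-1)\tau}^{j\tau}\hat u_t\,dt.$$

Condition on $(A,\hat u)$. Because the increments of $\Sigma$ are centered, the shift $\Delta$ adds exactly $|\Delta|^2/(2c\tau)$ to the shaping divergence. By convexity, this bounds both $D(R\|\gamma)$ and $D(R\|\gamma\mid A)$. Furthermore,
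$$\frac{\|\Delta\|^2}\tau\le\frac{(\pi^2+\eta)v^2T}{h^2},\qquad I(S;V\mid M)\le\min\Big\{\frac{\|\Delta\|^2}{8P\tau},\ H(\hat u_{[0,T]})\Big\}.$$
Finally, $\inf_h\{p/h^2+q/(1-h)^2\}=p\oplus q$. This proves the remaining bounds, with $\eta\to0$ wherever the entropy bound is not used. ∎

## 6. Lower bounds on $\kappa$

### Codeword fluctuations

Take $k=1$ and $\tau=3/b$. Since $|S_1-A_1|\le1$,
$$\frac{\operatorname{Var}(R_1\mid A_1)}{c\tau}\le\frac{1+a\tau}{c\tau}=1-\frac{2b}{3c}.$$
A law with variance $zc\tau$, where $z\le1$, has divergence at least $\frac12(z-1-\log z)\ge\frac14(1-z)^2$ from $N(0,c\tau)$. Hence $J_{\rm Rx}\ge b^2/(9c^2)$, and
$$\kappa_{\rm Rx}\ge\kappa_2/27.\tag{11}$$

For the remaining bounds, let $\tau\to0$ with $k=\lceil\tau^{-6}\rceil$. Use strategies with $J_*/(k\tau)\le\kappa_*+o(1)$.

Fix $0<\theta<\pi$. Let $f$ be a convex function on $\mathbb R$ with bounded first three derivatives that equals $-\log\cos(\theta(y-\frac12))$ on $[0,1]$. On that interval,
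$$f''-f'^2=\theta^2.\tag{12}$$

### Power variation

Let $\mathcal F_j=\sigma(A_{\le j},R_{\le j})$. The chain rule gives
$$J_{\rm Rx}=\sum_jD\big(R_j\|N(0,c\tau)\mid\mathcal F_{j-1},A_j\big).$$
Let $G_j\sim N(0,c\tau)$ be the conditional quantile transform of $R_j$. It is $\mathcal F_j$-measurable and independent of $(\mathcal F_{j-1},A_j)$.

Talagrand's inequality [12] states that $W_2^2(\mu,N(0,s))\le2sD(\mu\|N(0,s))$. So $\Delta_j=R_j-G_j$ satisfies
$$\sum_j\|\Delta_j\|^2\le2c\tau J_{\rm Rx}.\tag{13}$$

We use two processes in $[0,1]$ of the form
$$y_j=y_{j-1}+\Xi_j+\eta_j-\Delta_j .$$
In both, $\Xi_j\sim N(0,\sigma^2\tau)$ is independent of the past, (13) holds, and the $\eta_j$ are martingale differences with $\sum\|\eta_j\|^2\le1+\alpha k\tau$.

1. Take $y_j=\mathbb E[x_j\mid\mathcal F_j]$ and $\Xi_j=A_j-G_j$. The $\eta_j$ are the increments of the martingale $\mathbb E[x_0+\sqrt{a\tau}\sum_{i\le j}Z_i\mid\mathcal F_j]$. Here $(\sigma^2,\alpha)=(v+c,a)$.
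2. If $v>0$, take $y_j=\mathbb E[x_j\mid A]=\mathbb E[x_j\mid A_{\le j}]$, $\Xi_j=A_j$ and $\eta_j=0$. Replace $\Delta_j$ by $\mathbb E[\Delta_j\mid A]=\mathbb E[S_j\mid A]$. Here $(\sigma^2,\alpha)=(v,0)$.

Apply convexity of $f$ at $y_{j-1}+\Xi_j$, then Taylor's formula at $y_{j-1}$:
$$\begin{aligned}\mathbb Ef(y_j)-\mathbb Ef(y_{j-1})\ge{}&\tfrac12\sigma^2\tau\,\mathbb Ef''(y_{j-1})-\mathbb E[f'(y_{j-1})\Delta_j]\\&-\|f''\|_\infty\,\sigma\sqrt\tau\,(\|\eta_j\|+\|\Delta_j\|)-O(\tau^{3/2}).\end{aligned}$$
Use $f'\Delta\le\frac12\sigma^2\tau f'^2+\Delta^2/(2\sigma^2\tau)$, together with (12) and (13). Summing over $j$, dividing by $k\tau$ and letting $\tau\to0$ gives
$$\kappa_{\rm Rx}\ge\frac{\theta^2\sigma^4-2\|f''\|_\infty\sigma^3\sqrt\alpha}{2c}.$$

The second process, with $\theta\uparrow\pi$, and then the first process give
$$\kappa_{\rm Rx}\ge\kappa_1,\qquad\kappa_{\rm Rx}\ge\frac{(v+c)^2}{2c}\Big(\theta^2-2\|f''\|_\infty\sqrt{a/c}\Big).\tag{14}$$

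### Receiver ignorance

Let $\mathcal G_j=\sigma(M,V_{\le j})$ and $i_j=I(S_j;V_j\mid\mathcal G_{j-1})$, so that $\sum i_j=I(S;V\mid M)$.

Let $\zeta\sim N(0,\epsilon^2)$ be independent of everything. Let $\Phi_j=h(x_j+\zeta\mid\mathcal G_j)$ be the conditional differential entropy. Let $F_j$ be the mean Fisher information of the same conditional law. Both are bounded in terms of $\epsilon$.

Completing a square shows that Fisher information is at least $\mathbb E[2g'-g^2]$ for bounded smooth $g$ with bounded derivative. With $g=2f'$, (12) gives
$$F_j\ge4\theta^2-K_\theta\epsilon.\tag{15}$$

We follow the entropy of $x_{j-1}+\zeta+A_j=x_j+\zeta+S_j$ through one step.

* **Arrival.** By de Bruijn's identity, its entropy given $\mathcal G_{j-1}$ is at least $\Phi_{j-1}+\frac12v\tau F_{j-1}-O_\epsilon(\tau^2)$. The error is uniform, because along the heat flow the Fisher information has derivative $-\mathbb E[((\log p)'')^2]$, and $|(\log p)''|\le\epsilon^{-2}+\epsilon^{-4}$.
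* **Observation.** Conditioning also on $V_j$ lowers this entropy by at most $i_j$.
* **Spending.** By (F1), $\operatorname{mmse}(S_j\mid\mathcal G_j)\le8P\tau i_j$. Translate by $\mathbb E[S_j\mid\mathcal G_j]$ and apply (F4) with Lebesgue measure. The entropy given $\mathcal G_j$ is then at most $\Phi_j+\sqrt{8P\tau i_jF_j}$.

Consequently,
$$\tfrac12v\tau F_{j-1}\le i_j+\sqrt{8P\tau i_jF_j}+\Phi_j-\Phi_{j-1}+O_\epsilon(\tau^2).$$
Put $\bar F=k^{-1}\sum F_j$ and $w=(k\tau)^{-1}\sum i_j\le\kappa_{\rm Tx}+o(1)$. Summing and applying Cauchy–Schwarz,
$$\tfrac12v\bar F\le w+\sqrt{8Pw\bar F}+o(1).$$
Completing the square gives $w\ge\frac12\bar F(\sqrt{4P+v}-2\sqrt P)^2-o(1)$. Use (15), and let $\tau\to0$, $\epsilon\to0$ and $\theta\uparrow\pi$ in that order:
$$\kappa_{\rm Tx}\ge\kappa_3.\tag{16}$$

## 7. Completion of the proofs

Since $C_{\rm Tx}\le C_{\rm Rx}$, (8) gives $\kappa_{\rm Tx}\ge\kappa_{\rm Rx}$.

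**Theorem 1** is (8). Finiteness follows from Proposition 6, and positivity from (11).

**Theorem 2.** The lower bounds are (11), (14) and (16). The upper bounds follow from (9) and (10), using $p\oplus q\le4(p+q)$ and
$$\kappa_3=\frac{2\pi^2v^2}{(\sqrt{4P+v}+2\sqrt P)^2}\ge\frac{\pi^2}{10}\min\Big(v,\frac{v^2}P\Big).$$

**Theorem 3.**

(a) As $P\to\infty$ we have $a/c\to0$ and $b/c\to1$. So the first bound in (9) matches the second bound in (14), uniformly in $v$, as $\theta\uparrow\pi$. If also $v=o(P^2)$, then $\kappa_1+v=o(P^2)$ and $\kappa_2'\sim\pi^2P^2$. The second bound in (10) then gives the claim for $\kappa_{\rm Tx}$.

(b) Here $\kappa_2\le c=o(v)$ and $v=o(\kappa_1)$. The second bound in (10), with $\eta$ arbitrarily small, matches $\kappa_{\rm Rx}\ge\kappa_1$.

(c) Here $\kappa_2\asymp P^6$, $\kappa_1\asymp P^4$, and $\kappa_3\sim\pi^2v^2/(8P)\asymp P^3$. The second bound in (9) matches the first bound in (14). The first bound in (10) matches (16). ∎
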